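\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\module}{mod}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\La}{\Lambda}
\newcommand{\Ltil}{\widetilde{\Lambda}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
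\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Caldero--Chapoton map and $\imath$quantum coefficients]{Caldero--Chapoton map over the dual numbers and cluster algebras with $\imath$quantum coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The super lambda lengths of a polygon are sums over the submodules of an induced module over $\La\otimes K[\epsilon]/(\epsilon^2)$, each weighted by a product of odd variables. We show that this weight is a specialisation of the class of the $\epsilon$-homology of the submodule in an $\imath$Hall algebra. The formula then belongs to a new kind of quantum cluster algebra, whose exchange relations have middle coefficients that do not commute and are themselves mutated. For these algebras we prove the Laurent phenomenon for arbitrary quivers, a Caldero--Chapoton formula for all cluster monomials of all acyclic quivers, and positivity for Dynkin quivers.
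\end{abstract}

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are tied to representation theory by the Caldero--Chapoton map, or CC-map, which writes a cluster variable as a sum over the submodules of a rigid module. It was found for Dynkin quivers in \cite{CC}, extended to acyclic quivers in \cite{CK} and quantised in \cite{Ru,Qin}.

In the decorated super Teichm\"uller theory of Penner and Zeitlin \cite{PZ}, the Ptolemy relation becomes $ef=ac+bd+\sqrt{abcd}\,\sigma\theta$, where the odd variables $\sigma$ and $\theta$ also change under the flip. Musiker, Ovenhouse and Zhang \cite{MOZ1,MOZ2} gave expansion formulae for the resulting super lambda lengths of a polygon, which play the role of super cluster variables of type $A$.

\c{C}anak\c{c}\i, Fedele, Garcia Elsener and Serhiyenko \cite{CFGS} then found a super CC-map. For a path algebra $\La$ of type $A$ and an indecomposable module $M$, it is a sum over the submodules $N$ of $\tM=M\otimes_K K[\epsilon]/(\epsilon^2)$, each weighted by a product $\mu(N)$ of odd variables. This weight is read off from the triangulation and has no evident meaning for other quivers. One is left to ask what the odd variables are homologically, and which cluster structure the dual numbers categorify in general.

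In this article we answer both questions for all acyclic quivers. The weight $\mu(N)$ depends only on the homology $H(N)=\ker\epsilon/\operatorname{im}\epsilon$. We replace it by the class $u_{H(N)}$ in the $\imath$Hall algebra of Lu and Wang \cite{LW1,LW2}. This algebra contains the split $\imath$quantum group, which deforms the fixed points of the Chevalley involution of a Kac--Moody algebra. In type $A_n$ these fixed points form $\mathfrak{so}_{n+1}$, the exterior square of the span of the $n+1$ odd variables.

We first define the cluster structure. Its exchange relations are
\[
x_k'=x^{-e_k+[b_k]_+}+z_k\,x^{-e_k+|b_k|/2}+x^{-e_k+[-b_k]_+},
\]
where $b_k$ is a column of the exchange matrix and $x^a$ is a normalised quantum monomial. The coefficients $z_j$ generate a noncommutative algebra $U$ and are mutated by an explicit polynomial rule (Proposition~\ref{prop:exchange}). The rule requires the Serre relations of the $\imath$quantum group to hold in each seed, and we then call $U$ \emph{admissible}. Every quiver with an arrow has noncommutative admissible algebras.

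\textbf{Theorem (Theorem~\ref{thm:laurent} and Corollary~\ref{cor:complex}).} \textit{Let $Q$ be any quiver without loops or $2$-cycles and let $U$ be admissible. Every cluster variable is a Laurent polynomial in every seed. The cluster variables and clusters are in bijection with those of the ordinary cluster algebra of $Q$.}

Our main result is the categorification.

\textbf{Theorem (Corollary~\ref{cor:generic} and Theorem~\ref{thm:CC}).} \textit{Let $Q$ be acyclic. The split $\imath$quantum group of $Q$ is admissible. For $K=\mathbb{F}_q$ and $v=\sqrt q$, the cluster monomial corresponding to a rigid $KQ$-module $M$ is
\[
CC(\tM)=\sum_{N\subseteq \tM} v^{-\frac12\langle N,\tM/N\rangle}\,u_{H(N)}\,X^{\ind M+\tB\,\dv N/2}.
\]}

The formula holds for decomposable rigid modules too. This repairs the failure of multiplicativity observed in \cite[Section~6]{CFGS}. For Dynkin quivers we can say more.

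\textbf{Theorem (Corollary~\ref{cor:super} and Theorem~\ref{thm:positive}).} \textit{Let $Q$ be a Dynkin quiver. The $\imath$Hall algebra has a basis in which all coefficients of all $CC(\tM)$ are, up to powers of $v^{1/2}$, intersection Poincar\'e polynomials of projective varieties. In type $A$, setting $v=1$ and $u_A\mapsto\mu(A)$ sends the cluster variables to the super lambda lengths.}

Several ideas come from earlier work. Mutation as conjugation by a quantum dilogarithm is due to Fock and Goncharov \cite{FG}, and the invariance of upper bounds to \cite{BFZ,BZ}. We deduce the CC formula from a Hall algebra identity, following Reineke \cite{Re}, Nagao \cite{Na} and Bridgeland \cite{Br}, and positivity from purity, following Nakajima \cite{Nak}. The Serre relations of $\imath$quantum groups were related to $q$-Hermite polynomials in \cite{CKY}, and the symmetries $\sT_k$ below are of the kind studied in \cite{KP,Te}.

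Two other theories are close to ours. Trinomial exchange relations with constant central coefficients were introduced by Chekhov and Shapiro \cite{CS} and categorified for orbifolds in \cite{LM}. Dilogarithms with coefficients in the skein algebra of a surface, and a pentagon identity for them, appear in \cite{SS,HSZ,Hu}. We note two limits of our results: the CC formula and positivity concern an acyclic initial seed, and outside type $A$ we do not factor the $z_j$ into odd variables.

The paper is organised as follows. Section~\ref{sec:def} defines the cluster algebras and Section~\ref{sec:laurent} proves the Laurent phenomenon. In Section~\ref{sec:hall} we study the Hall algebra over the dual numbers, and in Section~\ref{sec:CC} we prove the CC formula. Section~\ref{sec:dynkin} treats Dynkin quivers and returns to the super lambda lengths.

\section{Cluster algebras with $\imath$quantum coefficients}\label{sec:def}

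In this section we introduce seeds and their mutation. Throughout, $\Bbbk$ is a field of characteristic zero and $v^{1/2}\in\Bbbk^\times$ is not a root of unity. We write $q=v^2$, $\{r\}=v^r-v^{-r}$ and $[r]_+=\max(r,0)$.

\subsection{Serre relations and a dilogarithm}

Let $\Psi(s)$ and $\EE(z,s)$ be the power series in $s$ with constant term $1$ such that
\begin{equation}\label{eq:E}
\Psi(vs)=(1+s)\Psi(v^{-1}s),\qquad \EE(z,vs)=(1+zs+s^2)\,\EE(z,v^{-1}s).
\end{equation}
Then $\Psi$ is the quantum dilogarithm and $\EE(\lambda+\lambda^{-1},s)=\Psi(\lambda s)\Psi(\lambda^{-1}s)$. The coefficient of $s^r$ in $\EE$ is a linear combination of $z^r,z^{r-2},\dots$.

For commuting variables $\sL,\sR$ and $c\in\frac12\ZZ$, set
\[
\Phi_c(s)=\EE(\sL,v^cs)\,\EE(\sR,v^{-c}s)^{-1}.
\]
A superscript $\circ$ means that $\sL$ and $\sR$ are exchanged, so $\Phi_c^\circ=\Phi_{-c}^{-1}$. For an integer $b\geq0$ write $\Phi_{b/2}(s)=\sum_r P_{b,r}s^r$. By \eqref{eq:E}, these polynomials are determined by $P_{b,-1}=0$, $P_{b,0}=1$ and
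\begin{equation}\label{eq:rec}
\{r+1\}P_{b,r+1}=(v^{b/2-r}\sL-v^{r-b/2}\sR)P_{b,r}+\{b-r+1\}P_{b,r-1}.
\end{equation}

\begin{definition}
Let $z$ be an element of a $\Bbbk$-algebra, and let $\sL$ and $\sR$ act as left and right multiplication by $z$. An element $u$ has \emph{level $b$ for $z$} if $P_{b,b+1}u=0$.
\end{definition}

Level $0$ means $zu=uz$, and level $1$ means $z^2u-(v+v^{-1})zuz+uz^2=-\{1\}^2u$. Put $\mathcal R_b=\Bbbk[\sL,\sR]/(P_{b,b+1})$ and $T_b=P_{b,b}$.

\begin{lemma}\label{lem:rankone}
\begin{enumerate}
\item The ideal $(P_{b,b+1})$ is stable under $\circ$ and contains $P_{b+2,b+3}$. In $\mathcal R_b$ we have $T_{b+2}=T_b$ and $T_bT_b^\circ=1$.
\item Over $\mathcal R_b$, the series $\Phi_{b/2}$ and $\Phi_{b/2}^\circ$ are polynomials of degree $b$.
\item Let $c\in b/2+\ZZ$, let $V$ be an $\mathcal R_b$-module and let $F,G\in V[s^{\pm1}]$. Then $F=\Phi_c(s)G$ in $V((s))$ if and only if $F=s^{2c}\Phi_c^\circ(s^{-1})T_bG$ in $V((s^{-1}))$.
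\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in\{-b,-b+2,\dots,b\}$ define $\phi_m\colon\Bbbk[\sL,\sR]\to\Bbbk[\kappa^{\pm1}]$ by
\[
\phi_m(\sL)=v^{m/2}\kappa+v^{-m/2}\kappa^{-1},\qquad \phi_m(\sR)=v^{-m/2}\kappa+v^{m/2}\kappa^{-1}.
\]
For $p\in\ZZ$ put $(1+x)^{[p]}=\Psi(v^px)/\Psi(v^{-p}x)$. This is $\prod_{i=1}^p(1+v^{p+1-2i}x)$ for $p\geq0$, and $(1+x)^{[-p]}$ is its inverse. For $c\in b/2+\ZZ$ we obtain
\begin{equation}\label{eq:factor}
\phi_m(\Phi_c(s))=(1+\kappa s)^{[c+m/2]}(1+\kappa^{-1}s)^{[c-m/2]}.
\end{equation}
For $c=b/2$ this is a polynomial of degree $b$ with leading coefficient $\kappa^m$. Hence $\phi_m(P_{b,b+1})=0$ and $\phi_m(T_b)=\kappa^m$.

By \eqref{eq:rec}, $P_{b,b+1}$ has degree $b+1$ in $\sL$ and a scalar leading coefficient. If we put $\sR=\lambda+\lambda^{-1}$, we have found $b+1$ distinct roots of it, namely $\sL=v^m\lambda+v^{-m}\lambda^{-1}$. Therefore $(P_{b,b+1})=\bigcap_m\ker\phi_m$. Since $\circ$ exchanges $\phi_m$ and $\phi_{-m}$, parts (1) and (2) follow.

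For (3), let $D(s)$ be the product of $1+v^a\sR s+v^{2a}s^2$ over all $a\in\frac12\ZZ$ in a large interval. It clears the denominators in \eqref{eq:factor} for every $m$, so $N=D\Phi_c$ is a polynomial over $\mathcal R_b$. As rational functions, $(1+x)^{[p]}=x^p(1+x^{-1})^{[p]}$. Applying each $\phi_m$, we see that also $N=Ds^{2c}\Phi_c^\circ(s^{-1})T_b$. The extreme coefficients of $D$ are nonzero scalars, so $D$ is invertible in $\mathcal R_b((s))$ and in $\mathcal R_b((s^{-1}))$. Both equations are thus equivalent to $DF=NG$.
\end{proof}

\begin{lemma}\label{lem:product}
If $u$ and $u'$ have levels $b$ and $b'$ for $z$, then $uu'$ has level $b+b'$ and $T_{b+b'}(uu')=T_b(u)T_{b'}(u')$.
\end{lemma}

\begin{proof}
By the definition of $\Phi$,
\[
\Phi_{(b+b')/2}(s)(uu')=\Phi_{b/2}(v^{b'/2}s)(u)\cdot\Phi_{b'/2}(v^{-b/2}s)(u').
\]
Use Lemma~\ref{lem:rankone}(2) and compare the coefficients of $s^{b+b'+1}$ and of $s^{b+b'}$.
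\end{proof}

\subsection{Frames}

Let $Q$ be a quiver on $1,\dots,n$ without loops or $2$-cycles. Let $B$ be the matrix whose $(i,j)$ entry is the number of arrows $j\to i$ minus the number of arrows $i\to j$. We use principal coefficients $\tB=\binom{B}{I}$ and the unimodular skew form $\omega$ on $\ZZ^{2n}$ with matrix $\left(\begin{smallmatrix}0&I\\-I&B\end{smallmatrix}\right)$, so that $\omega(a,\tB e_j)=a_j$. Let $\mathbb X$ be the quantum torus with basis $X^a$, for $a\in\frac12\ZZ^{2n}$, and product $X^aX^{a'}=q^{\omega(a,a')}X^{a+a'}$.

A \emph{coefficient algebra} is a $\Bbbk$-algebra $U$ graded by $\frac12\ZZ^{2n}/\ZZ^{2n}$ and generated by elements $z_1,\dots,z_n$, with $z_j$ of degree $\tB e_j/2$. We write $U_a$ for its component of degree $a$. The ring of \emph{Laurent polynomials} is
\[
\cL=\bigoplus_{a\in\frac12\ZZ^{2n}}U_aX^a\subseteq U\otimes\mathbb X.
\]

\begin{definition}
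A \emph{frame} $\ff$ consists of a basis $g_1,\dots,g_{2n}$ of $\ZZ^{2n}$ and generators $\zeta_1,\dots,\zeta_n$ of $U$ with $\zeta_j\in U_{\beta_j/2}$, where $\beta_j$ is defined by $\omega(g_i,\beta_j)=\delta_{ij}$. Its \emph{exchange matrix} $(b_{ij})$ is given by $\beta_j=\sum_ib_{ij}g_i$, so that $\omega(\beta_j,\beta_k)=b_{kj}$. The frame is \emph{Serre} if $\zeta_j$ has level $|b_{kj}|$ for $\zeta_k$ for all $j,k\leq n$. The \emph{initial frame} has $g_i=e_i$ and $\zeta_j=z_j$.
\end{definition}

Let $\ff$ be Serre. By Lemmas~\ref{lem:rankone} and \ref{lem:product}, each $u\in U_a$ has level $b$ for $\zeta_k$ for all large $b\equiv2\omega(a,\beta_k)\pmod 2$, and $\sT_k(u)=T_b(u)$ defines an automorphism of $U$. We also let $\sT_k$ act on exponents by $a\mapsto a-\omega(a,\beta_k)\beta_k$. This map preserves $\omega$. The two actions are compatible with the grading, because all monomials of $T_b$ have degree $\equiv b\pmod2$. So $\sT_k$ is an automorphism of $\cL$, and it transports frames and every construction made from them.

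\begin{definition}
For $k\leq n$ and a sign $\ve$, the \emph{mutation} $\mu_k^\ve\ff$ of a Serre frame is obtained by the replacements
\[
g_k'=-g_k+\sum_i[-\ve b_{ik}]_+g_i,\qquad \zeta_j'=\sT_k^{-\ve}(\zeta_j)\ \text{ for all $j$ with }\ve b_{kj}>0.
\]
We call $U$ \emph{admissible} if the initial frame and all its iterated mutations are Serre.
\end{definition}

We have $\beta_k'=-\beta_k$ and $\beta_j'=\beta_j+[\ve b_{kj}]_+\beta_k$ for $j\neq k$, so the exchange matrix undergoes the usual matrix mutation. The $\zeta_j'$ generate $U$ by Lemma~\ref{lem:rankone}(1). Directly from the definitions,
\begin{equation}\label{eq:signs}
\mu_k^-\ff=\sT_k(\mu_k^+\ff),\qquad \mu_k^{-\ve}\mu_k^{\ve}\ff=\ff.
\end{equation}
Hence it is enough to test admissibility with one choice of signs for each sequence of directions.

\begin{example}
The algebra $U=\Bbbk$ with all $z_j=0$ is admissible. It will give the quantum cluster algebra of \cite{BZ}.

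For any $Q$, the subalgebra of a second copy of $\mathbb X$ generated by the elements $z_j=X^{\tB e_j/2}+X^{-\tB e_j/2}$ is also admissible. Indeed, suppose that $\zeta_j=X^{\beta_j/2}+X^{-\beta_j/2}$ for all $j$. Multiplication by $\zeta_k$ acts on the span of the $X^{a+r\beta_k/2}$ through $\phi_m$, where $m=-2\omega(a,\beta_k)$ and $\kappa$ is the shift $r\mapsto r+1$. So the frame is Serre and $\sT_k(X^a)=X^{\sT_k a}$. The mutated frame therefore has the same form.
\end{example}

\subsection{Seeds and exchange relations}

For a Serre frame put $\EE_{k,\ve}=\EE(\zeta_k,X^{\ve\beta_k/2})$ and
\[
\sm_{k,\ve}(F)=\EE_{k,\ve}^{-\ve}\,F\,\EE_{k,\ve}^{\ve},
\]
computed as a series in the direction $\ve\beta_k$. Fix $a$, let $c=\omega(a,\beta_k)$ and abbreviate $uX^{a+r\beta_k/2}$ to $us^r$. The product rule of $\mathbb X$ gives
\begin{equation}\label{eq:m}
\sm_{k,+}(uX^a)=\Phi^\circ_{c}(s)u,\qquad \sm_{k,-}(uX^a)=\Phi_{c}(s^{-1})u.
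\end{equation}

\begin{lemma}\label{lem:sign}
For $F,G\in\cL$, we have $G=\sm_{k,+}(F)$ if and only if $\sT_k(G)=\sm_{k,-}(F)$.
\end{lemma}

\begin{proof}
We may assume that the exponents of $F$ and $G$ lie in one coset $a+\ZZ\beta_k/2$. By \eqref{eq:m}, the two equations read $F=\Phi_{-c}(s)G$ and $F=\Phi^\circ_{-c}(s^{-1})s^{-2c}T_bG$ for a large $b\equiv 2c$. Apply Lemma~\ref{lem:rankone}(3).
\end{proof}

Assume that $U$ is admissible. Let $t$ run over the $n$-regular tree with root $t_0$. Let $\tB_t$ be the mutated exchange matrices and $c_{k;t}$ their $c$-vectors. Each $c_{k;t}$ has a sign $\ve_{k;t}$ by \cite{DWZ}. Starting with the initial frame and $\Theta_{t_0}=1$, we set
\[
\ff_{t'}=\mu_k^{\ve}\ff_t,\qquad \Theta_{t'}=\Theta_t\,\EE_{k,\ve}^{\ve}\qquad\text{for }t'=\mu_kt\text{ and }\ve=\ve_{k;t},
\]
where $\EE_{k,\ve}$ is formed in $\ff_t$. Then $\beta_{j;t}=\tB c_{j;t}$, and the $g_{i;t}$ with $i\leq n$ are the usual $g$-vectors \cite{NZ}. In particular, all $\Theta_t$ lie in the completion of $U\otimes\mathbb X$ along the cone $\tB\,\mathbb R_{\geq0}^n$.

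\begin{definition}
For $a\in\frac12\ZZ^{2n}$ put $x_t^a=\Theta_tX^{\sum_ia_ig_{i;t}}\Theta_t^{-1}$. The \emph{seed} at $t$ consists of $\tB_t$, the variables $x_{i;t}=x_t^{e_i}$ and the \emph{coefficients} $z_{j;t}=\Theta_t\zeta_{j;t}\Theta_t^{-1}$. The $x_{i;t}$ with $i\leq n$ are the \emph{cluster variables}, and the others are frozen. Together they generate the \emph{cluster algebra} of $(Q,U)$. The $x_t^a$ with $a\in\mathbb N^n$ are the \emph{cluster monomials}.
\end{definition}

Write $b_j$ for the columns of $\tB_t$ and $y_{j;t}=x_t^{b_j/2}$. The ring $\cL_t=\Theta_t\cL\Theta_t^{-1}$ of \emph{Laurent polynomials in the seed $t$} is generated by the $x_{i;t}^{\pm1}$ and the $z_{j;t}y_{j;t}$. These generators obey a finite recursion, with no dilogarithms and no choice of signs.

\begin{proposition}\label{prop:exchange}
Omit $t$, mark the seed $\mu_kt$ with primes, and let $P_{b,r}$ act through multiplication by $z_k$. Then $x_i'=x_i$ for $i\neq k$, $z_k'=z_k$, and for $j\neq k$,
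\begin{align*}
x_k'&=x^{-e_k+[b_k]_+}+z_k\,x^{-e_k+|b_k|/2}+x^{-e_k+[-b_k]_+},\\
z_j'y_j'&=\textstyle\sum_{r=0}^{b}P_{b,r}(z_j)\,x^{(b_j+rb_k)/2}&&\text{if }b_{kj}=-b\leq0,\\
z_j'y_j'^{\,-1}&=\textstyle\sum_{r=0}^{b}P^\circ_{b,r}(z_j)\,x^{-(b_j+rb_k)/2}&&\text{if }b_{kj}=b\geq0.
\end{align*}
\end{proposition}

\begin{proof}
The first two claims hold because $X^{g_i}$ and $\zeta_k$ commute with $\EE_{k,\ve}$. After conjugation by $\Theta_t^{-1}$, each remaining left hand side is $\sm_{k,\ve}^{-1}$ applied to a monomial in the frame $\mu_k^\ve\ff_t$. By Lemma~\ref{lem:sign} and \eqref{eq:signs}, if this lies in $\cL$ for one sign $\ve$, then the other sign gives the same element. Choose the signs $+,+,-$ for the three lines. By \eqref{eq:m} we get $\Phi_1(s)1=1+\zeta_ks+s^2$, then $\Phi_{b/2}(s)\zeta_j$, and then $\Phi^\circ_{b/2}(s^{-1})\zeta_j$. The last two are polynomials of degree at most $b$ by Lemma~\ref{lem:rankone}(2).
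\end{proof}

\begin{example}\label{ex:A2}
Let $Q$ be $1\to2$, so $b_{12}=-1$, and put
\[
z_{12}=(v^{1/2}z_1z_2-v^{-1/2}z_2z_1)/\{1\}.
\]
Mutation at $1$ gives $z_2'y_2'=z_2x^{b_2/2}+z_{12}x^{(b_1+b_2)/2}$.
\end{example}

\section{The Laurent phenomenon}\label{sec:laurent}

In this section $Q$ is arbitrary and $U$ is admissible. We do not assume that $U$ is a domain, so the usual coprimality arguments are not available. We use a grading instead.

\begin{theorem}\label{thm:laurent}
The ring $\cL_t\cap\bigcap_k\cL_{\mu_kt}$ does not depend on $t$. In particular, every cluster variable lies in $\cL_t$ for every $t$.
\end{theorem}

\begin{proof}
Call $F\in\cL$ \emph{regular at $(\ff,k)$} if $\sm_{k,\ve}(F)\in\cL$. By Lemma~\ref{lem:sign} this does not depend on $\ve$. The ring in the statement is the conjugate by $\Theta_t$ of the set of elements that are regular at $(\ff_t,k)$ for all $k$. Let $F$ be such an element, $\ff=\ff_t$ and $F'=\sm_{k,\ve}(F)$. We must show that $F'$ is regular at $(\mu_k^\ve\ff,j)$ for all $j$. For $j=k$ this is clear, since mutating back returns $F$.

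Let $j\neq k$. By Lemma~\ref{lem:sign} and \eqref{eq:signs}, the statements for the two signs $\ve$ differ by the automorphism $\sT_k$. We may therefore assume that $\ve b_{kj}\leq0$. Then $\zeta_j$ and $\beta_j$ are unchanged by $\mu_k^\ve$, and we have to prove that $\sm_{j,+}(F')\in\cL$. In the completion along the cone spanned by $\ve\beta_k$ and $\beta_j$ we have
\begin{equation}\label{eq:conj}
\sm_{j,+}(F')=\EE'^{\,-\ve}\,\sm_{j,+}(F)\,\EE'^{\,\ve},\qquad\text{where }\EE'=\sm_{j,+}(\EE_{k,\ve}).
\end{equation}
Grade this completion by a linear form $\ell$ with $\ell(\beta_j)=0$ and $\ell(\ve\beta_k/2)=1$, and put $b=|b_{kj}|$.

The term of degree $r$ in $\EE_{k,\ve}$ is $uX^{a}$, where $a=r\ve\beta_k/2$ and $u$ is a combination of $\zeta_k^r,\zeta_k^{r-2},\dots$. By Lemma~\ref{lem:product}, $u$ has level $rb$ for $\zeta_j$. By our choice of sign, $\omega(a,\beta_j)=rb/2$. Hence $\sm_{j,+}(uX^a)\in\cL$ by \eqref{eq:m} and Lemma~\ref{lem:rankone}(2). So every homogeneous component of $\EE'$, and therefore of $\EE'^{\,-1}$, lies in $\cL$.

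Since $\sm_{j,+}(F)\in\cL$, every homogeneous component of the right hand side of \eqref{eq:conj} lies in $\cL$. The left hand side has only finitely many nonzero components, because $F'\in\cL$ and $\sm_{j,+}$ preserves the grading. Thus $\sm_{j,+}(F')\in\cL$.

Finally, $x_{i;t}$ lies in $\cL_t$ and in all $\cL_{\mu_kt}$ by Proposition~\ref{prop:exchange}.
\end{proof}

\begin{corollary}\label{cor:complex}
We have $x_{i;t}=x_{i';t'}$ if and only if the corresponding ordinary cluster variables are equal.
\end{corollary}

\begin{proof}
The lowest term of $x_{i;t}$ is $X^{g_{i;t}}$, and $g$-vectors determine ordinary cluster variables \cite{DWZ}. This gives one implication.

Conversely, suppose that the ordinary variables agree, and let $F=\Theta_t^{-1}x_{i';t'}\Theta_t$. Mutate $\ff_t$ along the path from $t$ to $t'$ with arbitrary signs, applying the corresponding operators $\sm_{k,\ve}$ to $F$. By Theorem~\ref{thm:laurent}, Lemma~\ref{lem:sign} and \eqref{eq:signs}, we stay in $\cL$ and end with $X^a$, where $a$ is the basis vector with index $i'$ in the last frame.

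Let $C$ be the cone spanned by the $\beta_{j;t}$. By sign-coherence for the initial matrix $\pm B_t$, we can choose the signs so that all the vectors $\ve\beta_k$ that we meet lie in $\pm C$. Undoing the operators for these two choices, we see that $F$ has terms $X^{a^+}$ and $X^{a^-}$ with coefficient $1$, and that its exponents lie in $(a^++C)\cap(a^--C)$. The vectors $a^\pm$ do not depend on $U$ or $v$. For $U=\Bbbk$ and generic $v$, the element $F$ specialises at $v=1$ to the ordinary expansion, which is $X^{g_{i;t}}$. Hence $a^+=a^-=g_{i;t}$, and so $F=X^{g_{i;t}}$ for every $U$.
\end{proof}

\section{Hall algebras over the dual numbers}\label{sec:hall}

From now on $Q$ is acyclic. In this section and the next, $K=\mathbb F_q$, $\Bbbk=\mathbb R$ and $v^{1/2}=q^{1/4}$. Let $\La=KQ$ and $\Ltil=\La\otimes_KK[\epsilon]/(\epsilon^2)$.

A $\Ltil$-module is a representation $N$ of $Q$ with an endomorphism $\epsilon$ of square zero, and we put $H(N)=\ker\epsilon/\operatorname{im}\epsilon\in\module\La$. For $M\in\module\La$, the induced module $\tM=M\otimes_KK[\epsilon]/(\epsilon^2)$ is also coinduced, so $\Hom_{\Ltil}(N,\tM)\cong\Hom_\La(N,M)$. We write $\langle-,-\rangle$ for the Euler form of $\La$ and apply it to $\Ltil$-modules by restriction. With our conventions,
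\begin{equation}\label{eq:omega}
\omega(\tB\be,\tB\be')=\langle\be',\be\rangle-\langle\be,\be'\rangle.
\end{equation}

\subsection{The $\imath$Hall algebra}

The Hall algebra of $\Ltil$ has the isomorphism classes $[N]$ as a basis, and product
\[
[N]\diamond[N']=\sum_{[E]}\frac{|\Ext^1_{\Ltil}(N,N')_E|}{|\Hom_{\Ltil}(N,N')|}\,[E],
\]
where the subscript selects the extensions with middle term $E$. We use the following result, in which we have set the central elements $K_\alpha$ of the $\imath$Hall algebra equal to $1$.

\begin{theorem}[{\cite{LW1}, \cite[Section 2.4]{LRW}}]\label{thm:LW}
Let $\cU$ be the vector space with a basis $u_A$ indexed by the isomorphism classes of $\La$-modules. It has an associative product for which $[N]\mapsto u_{H(N)}$ sends $v^{\langle N,N'\rangle}[N]\diamond[N']$ to $u_{H(N)}u_{H(N')}$.
\end{theorem}

By \eqref{eq:omega}, it follows that
\[
\int[N]=v^{\frac12\langle N,N\rangle}\,u_{H(N)}\,X^{\tB\,\dv N/2}
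\]
defines an algebra homomorphism from the Hall algebra to $\cU\otimes\mathbb X$. It extends to the completions.

Inverting the quasi-isomorphisms of $\module\Ltil$ gives a triangulated category $\mathcal D_1\simeq D^b(\La)/[1]$, and the functor $D^b(\La)\to\mathcal D_1$ is exact; see \cite{RZ} and \cite[Section 2.3]{LRW}. For $\La$-modules $A,A'$ we have
\[
\Ext^1_{\Ltil}(A,A')\cong\Ext^1_\La(A,A')\oplus\Hom_\La(A,A')\cong\Hom_{\mathcal D_1}(A,A'),
\]
and the middle term of an extension is a cone of the corresponding morphism. For $E,F\in D^b(\La)$ put $u_E=u_{\bigoplus_iH^i(E)}$ and $h(E,F)=\sum_i\dim\Hom(E,F[i])$. Theorem~\ref{thm:LW} then gives
\begin{equation}\label{eq:cone}
u_Eu_F=v^{-h(E,F)}\sum_{f\in\Hom_{\mathcal D_1}(E,F)}u_{\operatorname{cone}f}.
\end{equation}
If $E$ is \emph{exceptional}, that is $h(E,E)=1$, we write $z_E=v^{-1/2}u_E$. The next lemma shows that the polynomials $P_{b,r}$ compute mutations of exceptional pairs.

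\begin{lemma}\label{lem:pair}
Let $E$ and $F$ be exceptional objects of $D^b(\La)$.
\begin{enumerate}
\item If $h(F,E)=0$ and $b=h(E,F)$, then $z_F$ has level $b$ for $z_E$. Moreover $T_b(z_F)=z_{F'}$, where $F'$ is exceptional of class $[F]-\langle E,F\rangle[E]$.
\item If $h(E,F)=0$ and $b=h(F,E)$, then $z_F$ has level $b$ for $z_E$. Moreover $T_b^{-1}(z_F)=z_{F'}$, where $F'$ is exceptional of class $[F]-\langle F,E\rangle[E]$.
\end{enumerate}
In both cases $b=|\langle E,F\rangle-\langle F,E\rangle|$.
\end{lemma}

\begin{proof}
The morphisms within an exceptional pair over a hereditary algebra are concentrated in one degree \cite[Section 4]{ST}. This gives the last claim. In (1) we may therefore shift $F$ so that $W=\Hom(E,F)$ has dimension $b$.

For a subspace $V\subseteq W$ of dimension $r$, let $F_V$ be the cone of $V\otimes E\to F$. The morphisms from $E$ to shifts of $F_V$ form the space $W/V$, in degree $0$. Those from $F_V$ to shifts of $E$ form the space $V^*$, in degree $1$. By the octahedral axiom, a nonzero $f\in W/V$ has cone $F_{V+Kf}$, and a nonzero $f\in V^*$ has cone $F_{\ker f}[1]$. So \eqref{eq:cone} gives
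\begin{align*}
v^{b-r}u_Eu_{F_V}&=u_{E\oplus F_V}+(q-1)\textstyle\sum_{V'\supset V}u_{F_{V'}},\\
v^{r}u_{F_V}u_E&=u_{E\oplus F_V}+(q-1)\textstyle\sum_{V'\subset V}u_{F_{V'}},
\end{align*}
where $V'$ has dimension $r+1$ and $r-1$ respectively. Let $w_r=\sum_{\dim V=r}u_{F_V}$. Subtracting and summing over $V$, we obtain
\[
v^{b-r}u_Ew_r-v^rw_ru_E=(q^{r+1}-1)w_{r+1}-(q^{b-r+1}-1)w_{r-1}.
\]
Since $u_E=v^{1/2}z_E$, this says that the elements $v^{-r(b-r)/2}w_r$ satisfy \eqref{eq:rec}. Hence $P_{b,r}u_F=v^{-r(b-r)/2}w_r$ for $r\leq b+1$. Now $w_{b+1}=0$ and $w_b=u_{F_W}$, where $F_W$ is the left mutation of $F$ over $E$. This proves (1).

For (2), let $F'$ be the right mutation of $F$ over $E$. Then $(E,F')$ is as in (1), with the same $b$, and its left mutation is $F$. So $z_F=T_b(z_{F'})$, which has level $b$.
\end{proof}

\subsection{A counting identity}

For a subcategory $\cF\subseteq\module\La$, we write $N\in\cF$ if the restriction of the $\Ltil$-module $N$ lies in $\cF$. Put $\mathbf 1_\cF=\sum_{N\in\cF}[N]/|\Aut N|$.

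\begin{lemma}\label{lem:count}
Let $\cF$ be closed under extensions, kernels and images, and let $M\in\cF$. Then
\[
\sum_{N\in\cF}\frac{|\Hom_\La(N,M)|}{|\Aut N|}\,[N]=\Big(\sum_{I\subseteq\tM,\ I\in\cF}[I]\Big)\diamond\mathbf 1_\cF.
\]
\end{lemma}

\begin{proof}
By Riedtmann's formula, the coefficient of $[N]/|\Aut N|$ in $[I]\diamond\mathbf 1_\cF$ is the number of surjections $N\to I$ with kernel in $\cF$. It vanishes unless $N\in\cF$. For $N\in\cF$, summing over $I$ counts each element of $\Hom_{\Ltil}(N,\tM)\cong\Hom_\La(N,M)$ once.
\end{proof}

\begin{corollary}\label{cor:wall}
For an exceptional module $C$ we have $\int\mathbf 1_{\add C}=\EE(z_C,y)$, where $y=X^{\tB\,\dv C/2}$.
\end{corollary}

\begin{proof}
Write $\int\mathbf 1_{\add C}$ as a power series $\mathbf E(y)$, and apply Lemma~\ref{lem:count} to $\cF=\add C$ and $M=C$. If $N$ restricts to $C^r$, then $|\Hom_\La(N,C)|=q^r$. The submodules $I$ are $0$, $C$ and $\widetilde C$. Thus $\mathbf E(qy)=(1+vz_Cy+v^2y^2)\mathbf E(y)$, which is the equation \eqref{eq:E} defining $\EE(z_C,y)$.
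\end{proof}

\section{The Caldero--Chapoton map for acyclic quivers}\label{sec:CC}

We now combine the previous sections. We first identify the frames and then prove the main result.

The \emph{index} of a $\La$-module $M$ is the vector $\ind M\in\ZZ^n\subset\ZZ^{2n}$ with entries $-\langle S_j,M\rangle$. It equals $[I^1]-[I^0]$ for an injective resolution $0\to M\to I^0\to I^1\to0$, as in \cite{CFGS}. We recall the following facts from tilting theory, dualised to suit submodules. Part (1) is in \cite{ST}. For (2) and (3) see \cite{IT,AIR,Hub}, and \cite{DIRRT,Tr} for the labelling by the modules $C_{k;t}$.

\begin{proposition}\label{prop:tilting}
For each $t$ there are exceptional modules $C_{j;t}$ with $c_{j;t}=\ve_{j;t}\dv C_{j;t}$, and a torsion pair $(\mathcal T_t,\cF_t)$ in $\module\La$, with the following properties.
\begin{enumerate}
\item The objects $C_{j;t}$ for $\ve_{j;t}=+$ and $C_{j;t}[1]$ for $\ve_{j;t}=-$ can be ordered into an exceptional sequence. There are no nonzero morphisms of degree $\leq0$ between distinct ones.
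\item We have $\cF_{t_0}=0$. If $t'=\mu_kt$ and $\ve_{k;t}=+$, then $\cF_t\subset\cF_{t'}$ and $\mathcal T_t\cap\cF_{t'}=\add C_{k;t}$.
\item For $i\leq n$, either $g_{i;t}=\ind M$ for an indecomposable $M\in\cF_t$ with $\Ext^1_\La(\cF_t,M)=0$, or $g_{i;t}=e_l$ for a vertex $l$ outside the support of $\cF_t$. Every rigid module is a direct sum of such modules $M$ for some $t$.
\end{enumerate}
\end{proposition}

Let $U\subseteq\cU$ be the subalgebra generated by the $z_j=z_{S_j}$. It is a coefficient algebra, because $\cU$ is graded by dimension vectors modulo $2$.

\begin{theorem}\label{thm:admissible}
The algebra $U$ is admissible. For all $t$ and $j$ we have $\zeta_{j;t}=z_{C_{j;t}}$ and $\Theta_t=\int\mathbf 1_{\cF_t}$.
\end{theorem}

\begin{proof}
We argue by induction on the distance from $t_0$. Suppose that $\zeta_{j;t}=z_{C_{j;t}}$ for all $j$, and omit $t$ from the notation. By \eqref{eq:omega},
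\[
b_{kj}=\langle c_k,c_j\rangle-\langle c_j,c_k\rangle.
\]
For $j\neq k$, one of $h(C_j,C_k)$ and $h(C_k,C_j)$ is zero by Proposition~\ref{prop:tilting}(1). So the frame is Serre by Lemma~\ref{lem:pair}.

Now mutate at $k$ with $\ve=\ve_k$. An exceptional module is determined by its dimension vector. If $\ve b_{kj}\leq0$, then $c_j'=\pm c_j$ and $\zeta_j'=\zeta_j$, as required. Suppose that $\ve b_{kj}>0$, so that $c_j'=c_j+\ve b_{kj}c_k$. We claim that $h(C_k,C_j)=0$ if $\ve=+$, and that $h(C_j,C_k)=0$ if $\ve=-$.

If $\ve_j=-\ve$, the claim is part of Proposition~\ref{prop:tilting}(1). If $\ve_j=\ve$, there are no nonzero homomorphisms between the two modules, so
\[
b_{kj}=\dim\Ext^1_\La(C_j,C_k)-\dim\Ext^1_\La(C_k,C_j).
\]
One of these two terms is zero, and the sign of $b_{kj}$ gives the claim.

By Lemma~\ref{lem:pair}(2) for $\ve=+$, and by Lemma~\ref{lem:pair}(1) for $\ve=-$, we get $\sT_k^{-\ve}(z_{C_j})=z_{F'}$ with $F'$ exceptional of class $\pm(c_j+\ve b_{kj}c_k)$. Hence $\zeta_j'=z_{C_j'}$. This proves the first two assertions.

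For the last one, let $t'=\mu_kt$ with $\ve_{k;t}=+$. The torsion part of a $\Ltil$-module for $(\mathcal T_t,\cF_t)$ is stable under $\epsilon$. By Proposition~\ref{prop:tilting}(2), each $N\in\cF_{t'}$ therefore has a unique submodule in $\add C_{k;t}$ with quotient in $\cF_t$. Conversely, all such extensions lie in $\cF_{t'}$. Thus $\mathbf 1_{\cF_{t'}}=\mathbf 1_{\cF_t}\diamond\mathbf 1_{\add C_{k;t}}$. By Corollary~\ref{cor:wall}, this integrates to the recursion defining $\Theta_t$.
\end{proof}

Let $\mathbf U^\imath$ be the $\mathbb Q(v^{1/2})$-algebra, for $v$ an indeterminate, generated by $z_1,\dots,z_n$ subject only to the Serre relations of the initial frame. Up to rescaling the generators, it is the split $\imath$quantum group of $Q$; see \cite{LW2,CKY}. No further relations are needed.

\begin{corollary}\label{cor:generic}
The algebra $\mathbf U^\imath$ is admissible.
\end{corollary}

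\begin{proof}
We use the filtration argument of \cite{LW2}. Proceeding by induction along the tree, a Serre relation of $\ff_t$ is an element $w\in\mathbf U^\imath$ that vanishes in $\cU$ for all $q$. Suppose that $w\neq0$, and represent it by a noncommutative polynomial of least degree.

By \eqref{eq:rec}, the top part of $P_{b,b+1}$ is a multiple of $\prod_{r=0}^b(\sL-v^{2r-b}\sR)$, which gives the usual quantum Serre relation. So the top part of $w$ is nonzero in the positive half $\mathbf U_v^+$ of the quantum group. On the other hand, the associated graded algebra of $\cU$, filtered by dimension, is the twisted Ringel--Hall algebra of $\La$. The top part of $w$ vanishes there for almost all $q$. This contradicts the Ringel--Green theorem \cite{Gr}.
\end{proof}

\begin{definition}
For a $\La$-module $M$ and a projective $P=\bigoplus_lP_l^{p_l}$, we set
\[
CC(\tM\oplus P[1])=\sum_{N\subseteq\tM}v^{-\frac12\langle N,\tM/N\rangle}\,u_{H(N)}\,X^{\ind M+p+\tB\,\dv N/2},
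\]
where the sum is over all $\Ltil$-submodules of $\tM$.
\end{definition}

\begin{theorem}\label{thm:CC}
Let $x_t^a$ be a cluster monomial. Write $\sum_ia_ig_{i;t}=\ind M+p$, where $M$ and $p$ collect the two kinds of summands in Proposition~\ref{prop:tilting}(3). Then
\[
x_t^a=CC(\tM\oplus P[1]).
\]
In particular, $CC(\tM)$ is a cluster monomial for every rigid $M$, and a cluster variable if $M$ is also indecomposable. If $M\oplus M'$ is rigid, then $CC(\tM\oplus\tM')=CC(\tM)\,CC(\tM')$ up to a power of $v^{1/2}$.
\end{theorem}

\begin{proof}
Let $g=\ind M+p$. For $N\in\cF_t$ we have $p\cdot\dv N=0$ and $\Ext^1_\La(N,M)=0$. Hence
\[
\omega(g,\tB\,\dv N)=-\langle N,M\rangle=-\dim\Hom_\La(N,M),
\]
and so $(\int[N])X^g=|\Hom_\La(N,M)|\,X^g\int[N]$. Every submodule of $\tM$ lies in the torsion-free class $\cF_t$. Theorem~\ref{thm:admissible} and Lemma~\ref{lem:count} now give
\[
\Theta_tX^g=X^g\Big(\sum_{N\subseteq\tM}\int[N]\Big)\Theta_t,
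\qquad\text{that is,}\qquad
x_t^a=\sum_{N\subseteq\tM}X^g\int[N].
\]
The summand indexed by $N$ is $u_{H(N)}X^{g+\tB\,\dv N/2}$ times $v$ to the power
\[
\tfrac12\langle N,N\rangle-\langle N,M\rangle=-\tfrac12\langle N,\tM/N\rangle.
\]
This is the stated formula. The last claim holds because the monomials $x_t^a$ of one seed multiply as in a quantum torus.
\end{proof}

\begin{example}
In Example~\ref{ex:A2}, two sequences of mutations reach $\cF_t=\module\La$. Put $y_{12}=X^{(b_1+b_2)/2}$. Theorem~\ref{thm:admissible} gives the pentagon identity
\[
\EE(z_1,y_1)\,\EE(z_2,y_2)=\EE(z_2,y_2)\,\EE(z_{12},y_{12})\,\EE(z_1,y_1).
\]
\end{example}

\section{Dynkin quivers and super lambda lengths}\label{sec:dynkin}

In this section $Q$ is a Dynkin quiver. Its modules are labelled independently of the field, and the structure constants of $\cU$ are Laurent polynomials in $v$ \cite{LW1}. We may therefore treat $v$ as an indeterminate and regard $\cU$ as an algebra over $\ZZ[v^{\pm1/2}]$. For a rigid module $M$ and a module $A$, put
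\[
Y_{\be,A}=\{N\in\Gr_\be(\tM)\mid H(N)\cong A\}.
\]
This is a constructible set defined over $\ZZ$.

\subsection{The classical limit}

\begin{lemma}\label{lem:poly}
The number of $\mathbb F_q$-points of $Y_{\be,A}$ is a polynomial $\pi_{\be,A}(q)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:generic} and Theorem~\ref{thm:CC}, this number is $f(q^{1/4})$ for a rational function $f$ over $\mathbb Q$ that does not depend on $q$. For $q$ prime, the numbers $1,q^{1/4},q^{2/4},q^{3/4}$ are linearly independent over $\mathbb Q$. So $f(q^{1/4})$ is a rational function of $q$. It takes integer values at infinitely many integers, and is thus a polynomial.
\end{proof}

For a graded mixed Hodge structure $V$, let $w(V)=\sum_{i,j}(-1)^{i+j}\dim(\operatorname{gr}^W_jV^i)\,v^j$. By Katz's theorem \cite{Ka}, the complex variety $Y_{\be,A}$ satisfies
\begin{equation}\label{eq:katz}
w(H_c^*(Y_{\be,A}))=\pi_{\be,A}(v^2),\qquad \chi(Y_{\be,A})=\pi_{\be,A}(1).
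\end{equation}

The nonzero morphisms in \eqref{eq:cone} contribute multiples of $q-1$. So at $v=1$ we have $u_Au_{A'}=u_{A\oplus A'}$, and $\cU$ becomes the polynomial ring on the indecomposable modules.

\begin{corollary}\label{cor:super}
Set $v^{1/2}$ and the frozen variables equal to $1$. For every rigid $M$, the corresponding cluster monomial is
\[
X^{\ind M}\sum_{\be,A}\chi(Y_{\be,A})\,u_A\prod_{i=1}^n\sqrt{x_i}^{\,\langle S_i,\be\rangle-\langle\be,S_i\rangle}.
\]
If $Q$ comes from a triangulated polygon without internal triangles, the ring homomorphism $u_A\mapsto\mu(A)$, with $\mu$ as in \cite{CFGS}, sends the cluster variables to the super lambda lengths.
\end{corollary}

\begin{proof}
The formula follows from Theorem~\ref{thm:CC} and \eqref{eq:katz}. In \cite{CFGS}, $\mu(A)$ is even and multiplicative on direct sums, so $u_A\mapsto\mu(A)$ is a ring homomorphism.

For $M$ indecomposable of type $A$, a submodule of $\tM$ is determined by its dimension vector. It has the form $N=N_1\otimes1+N_2\otimes\epsilon$ with $N_1\subseteq N_2\subseteq M$. Its weight in \cite{CFGS} is $\mu(N_2/N_1)$, and $N_2/N_1\cong H(N)$. Our formula thus becomes the super CC-map, which computes the super lambda length by the main theorem of \cite{CFGS}.
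\end{proof}

\subsection{Positivity}

We now work over $\mathbb C$. Let $\fM$ be the moduli stack of $\Ltil$-modules and let $\fM_A$ be the locus where $H(N)\cong A$. Let $IC_A$ be the intersection complex of its closure, normalised to be the constant sheaf in degree $0$ on $\fM_A$. We give it the structure of a mixed Hodge module \cite{Sa}.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item For $M$ rigid, the map $\Gr_\be(\tM)\to\fM$ is smooth.
\item The reduced substacks $\fM_A$ are locally closed and smooth. The cohomology sheaves of $IC_A$ are constant along $\fM_{A'}$, with stalks depending only on $A$ and $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $N\subseteq\tM$, the space $\Ext^1_\La(N,M)$ is a quotient of $\Ext^1_\La(M^2,M)=0$. Over the open substack where $\Ext^1_\La(N,M)=0$, the spaces $\Hom_{\Ltil}(N,\tM)\cong\Hom_\La(N,M)$ form a vector bundle. The Grassmannian is the open set of injective maps in this bundle.

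(2) Call a $\Ltil$-module \emph{perfect} if it is projective over $\La$. This is an open condition. By \cite{RZ}, two perfect modules with the same homology become isomorphic after adding projective summands. Hence, among the perfect modules of a given dimension vector, each nonempty $\fM_A$ is a single orbit. Its stabiliser is the automorphism group of a module, so it is connected.

Taking the cone of the standard projective resolution of $N$ over $\La$ gives an exact sequence
\[
0\to\widetilde P\to G\to N\to0,
\]
where $G$ is perfect and $P$ is a projective $\La$-module depending only on $\dv N$. We may also add any projective summand to both $\widetilde P$ and $G$.

For fixed $P$, the stack of such sequences has two maps to $\fM$. The map given by $G$ is smooth, since it is open in the vector bundle with fibre $\Hom_{\Ltil}(\widetilde P,G)$. The map given by $N$ is open in a vector bundle stack, because $\Ext^i_{\Ltil}(N,\widetilde P)=0$ for $i\geq2$. So it is smooth with connected fibres.

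As $H(G)\cong H(N)$, the two pull-backs of $\fM_A$ agree, and so do those of $IC_A$. The local claims and the constancy now follow from the case of perfect modules. Finally, any two modules with the same homology are quotients of a common $G$ in this way, so their stalks agree.
\end{proof}

Let $p_{A,A'}\in\ZZ[v]$ be obtained by applying $w$ to the stalk of $IC_A$ on $\fM_{A'}$. We have $p_{A,A}=1$. If $p_{A,A'}\neq0$, then the orbit of $A'$ lies in the closure of the orbit of $A$ among perfect modules, and $\dv A\leq\dv A'$. So the equations
\[
u_{A'}=\sum_Ap_{A,A'}\,\mathfrak b_A
\]
are unitriangular and define a basis $\{\mathfrak b_A\}$ of $\cU$. This follows Lusztig's recipe for dual canonical bases. Such bases of $\mathbf U^\imath$ are studied in \cite{LP}, but we do not need the comparison.

\begin{theorem}\label{thm:positive}
For every rigid module $M$, with $\mathbf d=\dv M$, we have
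\[
CC(\tM)=\sum_{\be,A}v^{-\frac12\langle\be,2\mathbf d-\be\rangle}\Big(\sum_i\dim IH^i(\overline{Y}_{\be,A})\,v^i\Big)\,\mathfrak b_A\,X^{\ind M+\tB\be/2}.
\]
In particular, all coefficients lie in $\mathbb N[v^{\pm1/2}]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:CC} and Lemma~\ref{lem:poly}, the formula holds with the bracket replaced by $\sum_{A'}\pi_{\be,A'}(v^2)\,p_{A,A'}$. By Lemma~\ref{lem:smooth}(1), the pull-back of $IC_A$ to $\Gr_\be(\tM)$ is the intersection complex of $\overline Y_{\be,A}$. Stratify by the $Y_{\be,A'}$. The additivity of $w$, Lemma~\ref{lem:smooth}(2) and \eqref{eq:katz} show that our sum equals $w(IH^*(\overline Y_{\be,A}))$. Since $\overline Y_{\be,A}$ is projective, $IH^i$ is pure of weight $i$, and the result follows.
\end{proof}

\begin{example}
Let $Q$ be a single vertex, $M=S\oplus S$ and $\be=2$. This is the case in which multiplicativity fails in \cite{CFGS}. The variety $\Gr_2(\tM)$ is a projective quadric cone. Its vertex has homology $S\oplus S$, and its other $q^2+q$ points have homology $0$. At $v=1$ the coefficient is $2+z^2$, as in the square of $1+zy+y^2$. In the new basis it is $v^{-2}\big((1+v^2+v^4)\mathfrak b_0+\mathfrak b_{S\oplus S}\big)$.
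\end{example}

We end with the pentagon, where all the formulae can be seen at once.

\begin{example}
Let $Q$ be $1\to2$ and $M=\begin{smallmatrix}1\\2\end{smallmatrix}$, so that $\ind M=-e_2$ and $z_M=z_{12}$. The module $\tM$ has six submodules. Their dimension vectors are $(0,0)$, $(0,1)$, $(0,2)$, $(1,1)$, $(1,2)$, $(2,2)$, and their homologies are $0$, $S_2$, $0$, $M$, $S_1$, $0$. Writing $X(\be)=X^{-e_2+\tB\be/2}$, we get
\[
CC(\tM)=X(0,0)+z_2X(0,1)+X(0,2)+z_{12}X(1,1)+z_1X(1,2)+X(2,2).
\]
Now specialise as in Corollary~\ref{cor:super}, so that $z_1\mapsto\theta_2\theta_1$, $z_2\mapsto\theta_3\theta_2$ and $z_{12}\mapsto\theta_3\theta_1$. The result is the super lambda length
\[
\frac{1}{x_1x_2}\big(x_1+\sqrt{x_1}\,\theta_3\theta_2+1+\sqrt{x_1x_2}\,\theta_3\theta_1+\sqrt{x_2}\,\theta_2\theta_1+x_2\big).
\]
The mutation of $z_2$ in Example~\ref{ex:A2} becomes
\[
z_2'=\frac{z_2+z_{12}y_1}{\sqrt{1+z_1y_1+y_1^2}}\ \longmapsto\ \theta_3\,\frac{\theta_2+y_1\theta_1}{\sqrt{1+y_1^2}},
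\]
and the last factor is the Penner--Zeitlin transform of an odd variable.
\end{example}

\end{document}
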